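\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dl}{dl}

\usepackage[colorlinks]{hyperref}

\begin{document}
\title[On the distribution of element orders]{On the distribution of element orders in a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every probability distribution on the multiples of $8$, or of $p^3$ for any prime $p$, is a limit of the distributions of element orders in finite solvable groups. In particular, the average order of a finite $p$-group gives no bound on the exponent of its abelian normal subgroups. This answers a question of Khukhro, Moret\'o and Zarrin for every prime. We also show that the average orders of finite groups are dense in $[4,\infty)$, and that a compact group can contain $\widehat{\Z}$ although almost all of its elements have finite order.
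\end{abstract}

\maketitle

\section{\bf Introduction}

Let $G$ be a finite group, and let $s(m)$ be the number of its elements of order $m$. It is an old problem to understand which sequences $s(1),s(2),\ldots$ can occur. The theorem of Frobenius imposes congruences on them. A question of I.~M.~Isaacs (Problem 18.1 in \cite{Kh}), to which M.~Amiri \cite{Am} has published an affirmative answer, compares them with the sequence of the cyclic group of order $|G|$. One inequality of this kind, due to H.~Amiri, S.~M.~Jafarian Amiri and Isaacs \cite{AAI}, says that the cyclic group maximizes $\psi(G)=\sum_m m\,s(m)$.

All these restrictions involve $|G|$. Here we ask what is left when only the proportions $s(m)/|G|$ are retained. They form the distribution of the order of a random element, and its mean $o(G)=\psi(G)/|G|$ is the \emph{average order} of $G$. Several results suggest that this distribution is rather rigid. M.~Herzog, P.~Longobardi and M.~Maj \cite{HLM} proved that $G$ is solvable if $o(G)<211/60$. M.-S.~Lazorec and M.~T\u{a}rn\u{a}uceanu \cite{LT} studied whether the average orders are dense in a half-line $[a,\infty)$, and showed that they are not when $a\leq 13/6$. A.~Mann and C.~Mart\'inez \cite{MM} proved that a $d$-generator finite group satisfies the law $x^n=1$ once the proportion of solutions is close enough to $1$ in terms of $d$ and $n$.

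In his work on the number of conjugacy classes, A.~Jaikin-Zapirain \cite{Ja} asked whether $o(G)\geq o(N)^{1/2}$ for a normal subgroup $N$. E.~I.~Khukhro, A.~Moret\'o and M.~Zarrin \cite{KMZ} found $p$-groups with $o(G)<o(N)^c$ whenever $p\geq 3/c$. Their prime has to grow as $c$ decreases, and they left the following question open.

\begin{que}\label{q}(see Question 1.5 in \cite{KMZ})
{\it For a fixed prime $p$, is there $c>0$ such that $o(G)\geq o(N)^c$ for every finite $p$-group $G$ and every (abelian) normal subgroup $N$ of $G$?}
\end{que}

Our main result, Theorem \ref{main}, is that after multiplication by $p^3$ no restriction on the distribution survives: \emph{every probability distribution on the multiples of $p^3$ is a limit of the distributions of element orders in finite groups of derived length at most $4$.} Nor does the distribution reveal much about subgroups. By Theorem \ref{embed}, every finite solvable group of derived length $\ell$ lies in a finite group in which all but an arbitrarily small proportion of the elements have order $2^{\ell+2}$. The answer to Question \ref{q} is negative for every $p$, even if $o(N)^c$ is replaced by any function of $o(N)$ that tends to infinity (Corollary \ref{kmz}).

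In Section 3 we deduce that the average orders are dense in $[4,\infty)$. We prove that $4$ is the exact threshold for groups of order prime to $3$; we do not decide whether it is so for all groups. We also apply the construction to elements of finite order in compact groups, including finitely generated ones.

The order of an element $x$ is $o(x)$, the derived length of $G$ is $\dl(G)$, and $\Phi(G)$ is the Frattini subgroup. As in \cite{Am}, $Sol(1,n,G)$ is the set of solutions of $x^n=1$ in $G$. No result of \cite{Am} is used below. Groups act on the left, and homomorphisms and actions of profinite groups are continuous. If $v$ lies in an $H$-module $N$ and $x\in H$, then in $N\rtimes H$ we have
\begin{equation}\label{norm}
(vx)^j=\big((1+x+\cdots+x^{j-1})v\big)\,x^j .
\end{equation}

{\bf Proof Outline:}
Suppose that $x^n$ is central and acts on $N$ as a primitive $p$-th root of unity. By \eqref{norm}, the elements of $Nx$ then have bounded order, whatever the exponent of $N$. We take this idea from \cite{KMZ}, where it is applied to the secretive groups of G.~E.~Wall \cite{Wa}. Wall's groups of exponent $p^m$ have at most $p^{m-1}$ generators, and this is what limits the method. (In the related groups of J.~Malestein and A.~Putman \cite{MP} the exponent also grows with the number of generators.) We remove this limit in Lemma \ref{key}, where an $n$-th power is made to detect the short cycles of a permutation of arbitrary degree. As a result, $p^2$-th powers can be prescribed separately above each line of $\F_p^k$, for every $k$ (Proposition \ref{power}). We then take one module for each desired order, and let a typical element act through a nontrivial root of unity on all the modules but one.

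\section{Results}

Throughout, $p$ is a prime. We recall that in a free pro-$p$ group $F$ of finite rank every element outside $\Phi(F)$ belongs to a basis.

\begin{lem}\label{key}
Let $F$ be a free pro-$p$ group with a finite basis containing $a$. Let $\tau:F\to\Z_p$ be the homomorphism sending $a$ to $1$ and the other basis elements to $0$. Suppose that $F$ acts on a finite set $\Omega$, inducing the group $H$, and that $a$ has a fixed point. Let $1<q<n$ be powers of $p$.

Then there are a finite $p$-group $P$ with $\dl(P)\leq\dl(H)+2$, a central element $z\in P$ of order $p$, and a homomorphism $\rho:F\to P$ such that the following hold whenever $x\in F$ and $x^q$ acts trivially on $\Omega$.

(i) If every cycle of $x$ on $\Omega$ has length $q$, then $\rho(x)^n=1$.

(ii) If no cycle of $x$ has length $q$, then $\rho(x)^n=z^{\tau(x)}$.

(iii) If $x=a$, then $\rho(x)^n=z$.
\end{lem}

\begin{proof}
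{\bf Step 1.} Let $R=\F_p[t]/(t^{p+1})$ and $u=1+t$, a unit of order $p^2$. Let $W$ be the free $R$-module with basis $e_\omega$, $\omega\in\Omega$, and let $\omega_0$ be a fixed point of $a$. Let each basis element of $F$ act $R$-linearly on $W$, permuting the $e_\omega$ as it permutes $\Omega$, with the single exception that $ae_{\omega_0}=ue_{\omega_0}$. These maps lie in the finite $p$-group $\langle u\rangle\wr_\Omega H$, so they define an action of $F$. Write
$$xe_\omega=u^{c(x,\omega)}e_{x\omega},\qquad c(x,\omega)\in\Z/p^2\Z .$$
We have $\sum_\omega c(x,\omega)\equiv\tau(x)\pmod p$, since both sides are homomorphisms and they agree on the basis.

Put $e=\sum_\omega e_\omega$ and $W_1=\F_pe+tW$. Let $W_0$ be the span of the elements $t^p(e_\omega-e_{\omega'})$. Both subspaces are $F$-invariant, and we set $M=W_1/W_0$. All the $t^pe_\omega$ have the same image $\zeta\neq0$ in $M$, and $\zeta$ is fixed by $F$. The coefficient of $e$ is an $F$-invariant linear form $\alpha:M\to\F_p$.

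Now let $x^q$ act trivially on $\Omega$. For a cycle $O$ of $x$ put $c_O=\sum_{\omega\in O}c(x,\omega)$, and let $\beta(x)\in\F_p$ be the sum of the $c_O$ over the cycles of length $q$. We claim that, with $h=q(p-1)+1$,
\begin{equation}\label{corner}
(x-1)^hm=\beta(x)\,\alpha(m)\,\zeta\qquad\text{for all }m\in M.
\end{equation}
On the $R$-span of $\{e_\omega:\omega\in O\}$ the operator $(x-1)^q=x^q-1$ is multiplication by $u^{c_Oq/|O|}-1$. This scalar lies in $t^pR$ if $|O|<q$, and it is congruent to $c_Ot$ modulo $t^2$ if $|O|=q$. For $w\in W_1$ we have $(x-1)w\in tW$, say
$$(x-1)w\equiv t\sum_\omega b_\omega e_\omega \pmod{t^2W},\qquad b_\omega\in\F_p .$$
Apply $(x^q-1)^{p-1}$. Since $t^{p+1}=0$, the image of $(x-1)^hw$ in $M$ is
$$\sum_{|O|=q}c_O^{\,p-1}\Big(\sum_{\omega\in O}b_\omega\Big)\zeta .$$
If $w\in tW$, then the inner sums vanish, because $tW/t^2W$ is the permutation module on $\Omega$. If $w=e$, then $b_{x\omega}=c(x,\omega)$, so the inner sum is $c_O$. As $c_O^p=c_O$ in $\F_p$, this proves \eqref{corner}.

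{\bf Step 2.} Put $r=n-h$. Then $r\geq q-1\geq1$, and $p-1$ divides $r$. Let $v_0$ be the image of $e$ in $M$, and let $M'=M\oplus\F_pv_1\oplus\cdots\oplus\F_pv_r$. Extend the action of the basis of $F$ to $M'$ by setting $av_i=v_i+v_{i-1}$ for $1\leq i\leq r$, and letting the other basis elements fix $v_1,\ldots,v_r$.

The group $E$ generated by these maps induces on $M$ a $p$-group of derived length at most $\dl(H)+1$, and on $M'/M$ a cyclic $p$-group. Its elements that are trivial on both form an elementary abelian $p$-group. So $E$ is a finite $p$-group with $\dl(E)\leq\dl(H)+2$, and $F$ acts on $M'$ through $E$.

Let $\alpha':M'\to\F_p$ be the coefficient of $v_r$. On $M'/\ker\alpha$, which has basis $v_0,\ldots,v_r$, the element $x$ acts as the $\tau(x)$-th power of a unipotent Jordan block. Hence for $m\in M'$ the vector $(x-1)^rm$ lies in $M$, and $\alpha$ takes on it the value $\tau(x)^r\alpha'(m)=\tau(x)^{p-1}\alpha'(m)$. By \eqref{corner},
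$$(x^n-1)m=(x-1)^{h+r}m=\tau(x)^{p-1}\beta(x)\,\alpha'(m)\,\zeta .$$
The map $z_0:m\mapsto m+\alpha'(m)\zeta$ has order $p$, since $\alpha'(\zeta)=0$. It commutes with $E$, since $\alpha'$ and $\zeta$ are invariant. We have shown that $x^n$ acts on $M'$ as $z_0^{\tau(x)^{p-1}\beta(x)}$.

{\bf Step 3.} Let $\langle g\rangle$ be cyclic of order $pn$, and put
$$P=\big(E\langle z_0\rangle\times\langle g\rangle\big)/\langle(z_0,g^n)\rangle .$$
Let $z$ be the image of $g^n$, so that $z_0$ maps to $z^{-1}$. For $y\in F$ let $\rho(y)$ be the image of the pair formed by the action of $y$ on $M'$ and $g^{\tau(y)}$. For $x$ as above we obtain
$$\rho(x)^n=z^{\tau(x)-\tau(x)^{p-1}\beta(x)} .$$
In case (i) we have $\beta(x)\equiv\tau(x)$, and in case (ii) we have $\beta(x)=0$. In case (iii) the only cycle with $c_O\neq0$ is $\{\omega_0\}$, whose length is less than $q$, so again $\beta(x)=0$. The three assertions follow.
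\end{proof}

\begin{prop}\label{power}
Let $n\geq p^2$ be a power of $p$, let $V=\F_p^k$ with $k\geq1$, and let $Z$ be a finite elementary abelian $p$-group. Let $f:V\to Z$ be any function with $f(jv)=f(v)^j$ for all $v\in V$ and $j\in\Z$. Then there are a finite $p$-group $P$ with $\dl(P)\leq3$, containing $Z$ as a central subgroup, and an epimorphism $\pi:P\to V$ with $\pi(Z)=0$, such that

(i) $x^n=f(\pi(x))$ for all $x\in P$;

(ii) $xZ$ has order $n$ in $P/Z$ whenever $\pi(x)\neq0$.
\end{prop}

\begin{proof}
Let $F$ be free pro-$p$ of rank $k$. Identify $V$ with $F/\Phi(F)$, and write $\bar x$ for the image of $x\in F$. For each one-dimensional subspace $L$ of $V$, choose $a_L\in F$ such that $\bar a_L$ spans $L$. Apply Lemma \ref{key} with $a=a_L$, $q=p$, and the action of $F$ on $V/L$ by translations. If $\bar x\notin L$, then all cycles of $x$ have length $p$. If $\bar x=j\bar a_L$, then $x$ acts trivially and $\tau(x)\equiv j\pmod p$. So we obtain $\rho_L:F\to P_L$ and $z_L$, with $\dl(P_L)\leq3$ and
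$$\rho_L(x)^n=\begin{cases} z_L^{\,j}&\text{if }\bar x=j\bar a_L,\\ 1&\text{if }\bar x\notin L.\end{cases}$$

Let $A\cong(\Z/n\Z)^k$ be the largest abelian quotient of $F$ of exponent $n$. Let $D$ be the quotient of $A\times Z\times\prod_LP_L$ by the central subgroup generated by the elements $z_L^{-1}f(\bar a_L)$. The $z_L$ are independent elements of order $p$, so $Z$ embeds in $D$. The natural map $F\to A$ and the maps $\rho_L$ together give $\rho:F\to D$ with $\rho(x)^n=f(\bar x)$.

Put $P=\rho(F)Z$. The projection of $D$ onto $A$ is trivial on $Z$, and we let $\pi$ be the composite $P\to A\to V$. Then (i) holds because $Z$ is central of exponent dividing $p$. If $\pi(x)\neq0$, then the image of $x$ in $A$ has order $n$. Together with (i), this gives (ii).
\end{proof}

Let $\xi$ be a primitive complex $p$-th root of unity.

\begin{lem}\label{module}
Let $Z$ be a central subgroup of a finite group $H$, let $\chi:Z\to\langle\xi\rangle$ be a homomorphism, and let $b\geq1$. There is a finite $H$-module $N$, homocyclic of exponent $b$, with the following properties.

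(i) An element $c\in Z$ acts trivially if $\chi(c)=1$. If $\chi(c)\neq1$, then $1+c+\cdots+c^{p-1}$ annihilates $N$.

(ii) If $K\leq H$ and $K\cap Z\leq\ker\chi$, then $N$ is a free module of rank $(p-1)|H:KZ|$ over the group ring $(\Z/b\Z)[K/(K\cap Z)]$.
\end{lem}

\begin{proof}
Let $Z$ act on $\Z[\xi]/b\Z[\xi]\cong(\Z/b\Z)^{p-1}$ through $\chi$, and let $N$ be the induced $H$-module. An element $c\in Z$ acts on $N$ as the scalar $\chi(c)$, which gives (i). The module $N$ is a direct sum of copies of $\Z[\xi]/b\Z[\xi]$ indexed by $H/Z$, and $K/(K\cap Z)$ permutes them semiregularly. This gives (ii).
\end{proof}

We can now prove the main theorem. Every probability distribution on the multiples of $p^3$ is a limit, in total variation, of finitely supported ones, so it is enough to treat these.

\begin{thm}\label{main}
Let $m_1,\ldots,m_r$ be distinct positive multiples of $p^3$, let $\mu_1,\ldots,\mu_r\geq0$ have sum $1$, and let $\varepsilon>0$. Then there is a finite group $G$ with $\dl(G)\leq4$ such that

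(1) $\big|\,s(m_i)/|G|-\mu_i\,\big|<\varepsilon$ for all $i$;

(2) the exponent of $G$ divides $\lcm(m_1,\ldots,m_r)$;

(3) for each $i$, the group $G$ has an abelian normal subgroup of exponent $m_i/p^2$.
\end{thm}

\begin{proof}
Let $V=\F_p^k$, where $k$ will tend to infinity. Partition $V\setminus\{0\}$ into sets $S_1,\ldots,S_r$, each closed under multiplication by nonzero scalars, so that $|S_i|/p^k\to\mu_i$. Let $Z=\langle z_1\rangle\times\cdots\times\langle z_r\rangle$ be elementary abelian of order $p^r$. Define $\chi_i:Z\to\langle\xi\rangle$ by $\chi_i(z_i)=\xi$ and $\chi_i(z_h)=1$ for $h\neq i$.

Choose a generator $v_L$ of each one-dimensional subspace $L$ of $V$. If $v_L\in S_i$, put $f(jv_L)=\prod_{h\neq i}z_h^{\,j}$. Thus
\begin{equation}\label{select}
\text{for }y\in S_i,\qquad \chi_h(f(y))=1\iff h=i .
\end{equation}
Let $P$ and $\pi$ be given by Proposition \ref{power} for this $f$ and $n=p^2$. Put $b_i=m_i/p^2$, a multiple of $p$, and let $N_i$ be the $P$-module given by Lemma \ref{module} for $\chi_i$ and $b_i$. Set
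$$G=(N_1\oplus\cdots\oplus N_r)\rtimes P .$$
Then $\dl(G)\leq4$ and (3) holds.

Let $g=vx$, with $v=(v_1,\ldots,v_r)$ and $x\in P$. By \eqref{norm} we have $g^{p^2}=wc$, where $c=f(\pi(x))$ and $w$ has components
$$w_h=(1+x+\cdots+x^{p^2-1})v_h .$$

{\bf Case 1.} Suppose that $\pi(x)=0$. Then $c=1$, so $o(g)$ divides $p^2\lcm(b_1,\ldots,b_r)=\lcm(m_1,\ldots,m_r)$.

{\bf Case 2.} Suppose that $\pi(x)\in S_i$. By \eqref{norm}, \eqref{select} and Lemma \ref{module}(i),
$$g^{p^3}=(1+c+\cdots+c^{p-1})w=pw_i .$$
Hence $o(g)$ divides $p^3\cdot b_i/p=m_i$.

The two cases prove (2). For (1), fix $x$ with $\pi(x)\in S_i$. In $P/\ker\chi_i$ the image of $x$ has order $p^2$, by \eqref{select} and Proposition \ref{power}(ii). So the image of $g$ in the quotient $N_i\rtimes(P/\ker\chi_i)$ of $G$ has order $p^2o(w_i)$. Therefore $o(g)=m_i$ whenever $o(w_i)=b_i$.

By Lemma \ref{module}(ii) with $K=\langle x\rangle$, the module $N_i$ is free of rank $d\geq p^{k-1}$ over the group ring of $\langle x\rangle/\langle x^{p^2}\rangle$. So, as $v$ varies, $w_i$ is uniformly distributed on a subgroup isomorphic to $(\Z/b_i\Z)^d$. The proportion of elements of order less than $b_i$ in this subgroup is at most the sum of $l^{-d}$ over the primes $l$ dividing $b_i$, hence at most $b_i2^{-d}$. Consequently
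$$\frac{s(m_i)}{|G|}\geq\frac{|S_i|}{p^k}\Big(1-b_i2^{-p^{k-1}}\Big).$$
The right side tends to $\mu_i$. The left sides have sum at most $1=\sum_i\mu_i$, so $s(m_i)/|G|\to\mu_i$ for every $i$.
\end{proof}

\begin{rem}\label{mean}
The bound in (2) does not depend on $\varepsilon$. Hence, for every function $\phi$ on the positive integers, the mean of $\phi(o(g))$ over $G$ tends to $\sum_i\mu_i\phi(m_i)$ as $\varepsilon\to0$. In particular $o(G)\to\sum_i\mu_im_i$. If the $m_i$ are powers of $p$, then $G$ is a $p$-group.

For $p=2$, multiples of $8$ cannot be replaced by multiples of $4$. Indeed, by a theorem of T.~J.~Laffey \cite{La}, the proportion of solutions of $x^4=1$ is bounded away from $1$ in finite groups that are not $2$-groups.
\end{rem}

The construction can be repeated on top of a group that has already been built, at the cost of one more factor $p$ each time.

\begin{thm}\label{embed}
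Let $S$ be a finite solvable group with $\dl(S)\leq\ell$. There is an integer $e$ such that for every $k\geq1$ there are a finite solvable group $G$ of exponent dividing $e$ and an epimorphism $\pi:G\to\F_p^k$ with the following properties.

(1) The group $S$ embeds in $\ker\pi$.

(2) Every element of $G\setminus\ker\pi$ has order $p^{\ell+2}$.

In particular $o(G)\to p^{\ell+2}$ as $k\to\infty$.
\end{thm}

\begin{proof}
We use induction on $\ell$. For $\ell=0$ take $G=(\Z/p^2\Z)^k$. Let $\ell\geq1$, and put $A=S^{(\ell-1)}$, $T=S/A$ and $n=p^{\ell+1}$. Let $e_1$, $G_1$, $\pi_1$ be given by the induction hypothesis for $T$ and $\ell-1$.

Let $Z$ have order $p$. Choose $f:\F_p^k\to Z$ as in Proposition \ref{power} with $f(v)\neq1$ for all $v\neq0$, and let $\pi_2:P\to\F_p^k$ be the resulting epimorphism. Put
$$H=\{(y,x)\in G_1\times P:\pi_1(y)=\pi_2(x)\},$$
with its natural map onto $\F_p^k$. The kernel of this map contains $T\times Z$, and $Z$ is central in $H$. If $h\in H$ lies outside the kernel, then $h^n$ generates $Z$.

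Embed the abelian group $A$ in some $(\Z/b\Z)^j$. Let $N$ be the direct sum of $j$ copies of the module given by Lemma \ref{module} for $b$ and a faithful $\chi$. Put $G=N\rtimes H$, and let $\pi$ be the composite $G\to H\to\F_p^k$. The exponent of $G$ divides $e=b\lcm(e_1,pn)$, which does not depend on $k$.

By Lemma \ref{module}(ii), $N$ is a free $(\Z/b\Z)[T]$-module of rank at least $j$. So $N\rtimes T$ contains the regular wreath product $A\wr T$, which contains $S$ by the Kaloujnine--Krasner theorem. This proves (1). If $g\notin\ker\pi$, then $g^n=wc$ with $w\in N$ and $1\neq c\in Z$. By \eqref{norm} and Lemma \ref{module}(i), $wc$ has order $p$, and (2) follows.
\end{proof}

We now answer Question \ref{q}.

\begin{cor}\label{kmz}
For every prime $p$, every $j\geq1$ and every $\varepsilon>0$ there is a finite $p$-group $G$ with an abelian normal subgroup $N$ such that
$$o(G)<p^3+\varepsilon\qquad\text{and}\qquad o(N)\geq p^j .$$
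\end{cor}

\begin{proof}
Apply Theorem \ref{main} and Remark \ref{mean} with $m_1=p^3$, $\mu_1=1$, $m_2=p^{j+3}$ and $\mu_2=0$. Let $N$ be an abelian normal subgroup of exponent $p^{j+1}$. Its elements of smaller order form a proper subgroup, so $o(N)\geq(1-1/p)p^{j+1}\geq p^j$.
\end{proof}

\section{Some applications}

We first return to the density problem of \cite{LT}. The argument for part (b) below follows the approach of S.~Eberhard \cite{Eb} to commuting probabilities.

\begin{thm}\label{dense}
(a) The closure of the set of average orders of finite $p$-groups contains $[p^2,\infty)$.

(b) The closure of the set of average orders of finite groups of order prime to $3$ is the union of $[4,\infty)$ and a countable set.
\end{thm}

\begin{proof}
(a) Every number in $[p^3,\infty)$ is a convex combination of $p^3$ and a higher power of $p$, so Remark \ref{mean} applies. For $[p^2,p^3]$, take $P$ from Proposition \ref{power} with $n=p^2$ and $|Z|=p$. Its exponent divides $p^3$. An element $x\notin\ker\pi$ has order $p^2$ if $f(\pi(x))=1$, and order $p^3$ otherwise. As $k\to\infty$, the proportion of vectors on which $f$ is nontrivial can be given any limit in $[0,1]$.

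(b) By (a), it is enough to show that for each $c<4$ the values $o(G)\leq c$ with $3\nmid|G|$ lie in a countable compact set. Below, ``bounded'' means bounded in terms of $c$.

Let $\delta=|Sol(1,2,G)|/|G|$. Then $c\geq\delta+4(1-\delta)$, so $\delta\geq(4-c)/3$. By the Frobenius--Schur formula, $\delta|G|$ is at most the sum of the irreducible character degrees. So $G$ has at least $\delta^2|G|$ conjugacy classes, by the Cauchy--Schwarz inequality. P.~M.~Neumann \cite{Ne} proved that a finite group with at least $\eta|G|$ classes has a normal subgroup $N$ such that $|G:N|$ and $|N'|$ are bounded in terms of $\eta$. Replacing $N$ by $C_N(N')$, we may assume that $N$ has class at most $2$. Since
$$\varphi(\exp(N/N'))\leq o(N/N')\leq o(N)\leq c\,|G:N|,$$
the exponent of $G$ divides an integer $e$ depending only on $c$. By M\"obius inversion, $o(G)$ is a fixed linear combination of the numbers $|Sol(1,n,G)|/|G|$ with $n\mid e$.

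Fix such an $n$, and a coset $Ng$ that contains a solution of $x^n=1$. We may take $g^n=1$. For $y\in N$ put $\phi(y)=(yg)^n=\prod_{i=0}^{n-1}g^iyg^{-i}$. As $N$ has class at most $2$,
$$\phi(yy')=\phi(y)\phi(y')\beta(y,y'),$$
where $\beta:N\times N\to N'$ is multiplicative in each variable. So $A=\phi^{-1}(N')$ is a subgroup, and the proportion of solutions in $Ng$ is
$$\frac{1}{|N:A|\,|N'|}\sum_{\lambda\in\operatorname{Irr}(N')}\gamma_\lambda,\qquad\text{where }\ \gamma_\lambda=\frac1{|A|}\sum_{y\in A}\lambda(\phi(y)).$$
Let $A_0$ be the subgroup of those $y'\in A$ with $\lambda(\beta(y,y'))=1$ for all $y\in A$, and let $j=|A:A_0|$. Then $\lambda\phi$ is a linear character of $A_0$. Averaging $\overline{\lambda\phi(y)}\,\lambda\phi(yy')$ over $y,y'\in A$ gives
$$|\gamma_\lambda|^2=\frac1{|A|}\sum_{y'\in A_0}\lambda\phi(y').$$
So either $\gamma_\lambda=0$, or $|\gamma_\lambda|^2=1/j$ and $\lambda\phi$ is constant on the cosets $yA_0$. In the latter case $\gamma_\lambda$ is the mean of $j$ roots of unity of order dividing $e$, which leaves finitely many possibilities for each $j$.

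Thus the numbers $\gamma_\lambda$ and $1/|N:A|$ lie in a countable compact set $\Gamma$, depending only on $c$, whose only accumulation point is $0$. Finally, $o(G)$ is the value of one of finitely many polynomials at a point with coordinates in $\Gamma$. These values form a countable compact set.
\end{proof}

Next we consider compact groups, with normalized Haar measure. A compact torsion group is profinite \cite{HR}, involves only finitely many primes \cite{He}, and is locally finite \cite{Wi,Ze}. E.~Hewitt and K.~A.~Ross \cite{HR} asked whether it has finite exponent. If only almost every element is assumed to have finite order, then the last three conclusions all fail.

\begin{thm}\label{compact}
For every $\varepsilon>0$ there is a solvable profinite group $G$ containing $\widehat{\Z}$ such that $\int_Go(x)\,dx<8+\varepsilon$. In particular, almost every element of $G$ has finite order.
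\end{thm}

\begin{proof}
For $j\geq1$ apply Theorem \ref{embed} with $p=2$, $\ell=1$, $S$ cyclic of order $j!$, and $k=k_j$. We obtain $\pi_j:G_j\to\F_2^{k_j}$, where $\dl(G_j)\leq4$ by the construction, and the exponent of $G_j$ divides a number $e_j$ independent of $k_j$. The group $G=\prod_jG_j$ contains $\prod_j\Z/j!\Z$, and hence $\widehat{\Z}$.

For $x=(x_j)\in G$, the order $o(x)$ is at most $8$ times the product of those $e_j$ for which $\pi_j(x_j)=0$. The coordinates are independent, so
$$\int_Go(x)\,dx\leq8\prod_{j\geq1}(1+e_j2^{-k_j}).$$
This is less than $8+\varepsilon$ if the $k_j$ are large enough.
\end{proof}

The group just constructed has abelian normal subgroups of arbitrarily large exponent. We do not settle the problem of Hewitt and Ross, but we can show that no counterexample has this feature.

\begin{prop}
For every compact torsion group $G$ there is an integer $e$ such that every abelian section $K/L$, with $K$ and $L$ normal in $G$, has exponent dividing $e$.
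\end{prop}

\begin{proof}
For a finite quotient $B$ of the abstract free group of rank $2$, the pairs in $G\times G$ that satisfy the relations of $B$ form a closed set. These countably many sets cover $G\times G$, because $G$ is locally finite. By Baire's theorem, one of them contains $aN\times bN$ for some $a,b\in G$ and some open normal subgroup $N$. Let $h=|B|$ for the corresponding $B$.

Put $A=(K\cap N)L/L$, a $B$-module through $a$ and $b$. For all $v,w\in A$ the pair $(va,wb)$ in $G/L$ satisfies the relations of $B$. So there is a derivation $B\to A$ taking the two generators to $v$ and $w$. Since $hH^1(B,A)=0$, there is $u\in A$ with $hv=(a-1)u$ and $hw=(b-1)u$.

In particular $hA\subseteq(b-1)A$. Applying $1+b+\cdots+b^{h-1}$, we see that $h^2$ annihilates every element of $A$ fixed by $b$. Now take $w=0$. Then $u$ is fixed by $b$, so $h^3v=0$. Hence $e=h^3|G:N|$ has the required property.
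\end{proof}

Finally, Lemma \ref{key} remains useful when the number of generators is fixed. L.~L\'evai and L.~Pyber \cite{LP} conjectured that in a profinite group the set $Sol(1,n,G)$ has nonempty interior whenever it has positive measure. This holds for $n=2$ \cite{LP}, for $n=3$ \cite{AS}, and for compact analytic groups over non-archimedean local fields \cite{KO}. In spite of the theorem of Mann and Mart\'inez, finite generation does not suffice.

\begin{thm}
Let $n\geq p^3$ be a power of $p$, and let $\varepsilon>0$. There is a solvable $2$-generator pro-$p$ group $G$ in which $Sol(1,n,G)$ has empty interior and measure at least $1-1/p-\varepsilon$.
\end{thm}

\begin{proof}
Let $F$ be free pro-$p$ of rank $2$, and map it onto $D=\Z_p[\xi]\rtimes\langle\xi\rangle$. Let $T$ be the set of elements of $F$ whose images lie outside $\Z_p[\xi]$. These images have order $p$. The set $T$ is open and closed, is disjoint from $\Phi(F)$, and has measure $1-1/p$. Let $R_j$ be the preimage of $p^j\Z_p[\xi]$, and put $d=|F:R_j|$ and $U=R_j/\Phi(R_j)$. For $x\in T$ we have $x^p\in R_j$ and $x^{p^2}\in\Phi(R_j)$.

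Let $x_0\in T$. The group $\langle x_0,R_j\rangle$ is free pro-$p$ of rank $1+d/p$, and it has a basis $x_0,y_1,\ldots,y_{d/p}$ with all $y_i\in R_j$. Then $x_0^p$ and the elements $x_0^hy_ix_0^{-h}$, $0\leq h<p$, form a basis of $R_j$. So $1+x_0+\cdots+x_0^{p-1}$ has rank $d/p$ on $U$. As $x$ runs over $R_jx_0$, the image of $x^p$ is therefore uniformly distributed over $p^{d/p}$ elements of $U$.

Given $a\in T$, apply Lemma \ref{key} with $q=p^2$ to the action of $F$ on the cosets of $K=\langle a\rangle\Phi(R_j)$. Here $\dl(H)\leq3$, and $x^q$ acts trivially for every $x\in T$. If $x\in T$ has a cycle of length less than $q$, then $x^p$ lies in a conjugate of $K\cap R_j=\langle a^p\rangle\Phi(R_j)$. The images of these conjugates cover at most $pd$ elements of $U$. So such elements $x$ form a set of measure at most $pd\cdot p^{-d/p}$, which tends to $0$ as $j\to\infty$.

Let $a_1,a_2,\ldots$ be dense in $T$. By the last paragraph, there are homomorphisms $\rho_i$ from $F$ to finite $p$-groups $P_i$ with $\dl(P_i)\leq5$ such that $\rho_i(a_i)^n\neq1$, while $\rho_i(x)^n=1$ for all $x\in T$ outside a set of measure at most $\varepsilon2^{-i}$. Let $G$ be the image of $F$ in $D\times\prod_iP_i$, and let $X$ be the preimage of $Sol(1,n,G)$ in $F$. Then $X$ has measure at least $1-1/p-\varepsilon$. The set $X\cap T$ contains no $a_i$, and $X\setminus T$ lies in the kernel of $F\to D$, which has infinite index. So $X$ has empty interior, and hence so has $Sol(1,n,G)$.
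\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Abdollahi and M. Soleimani Malekan, \emph{Profinite groups with many elements of bounded order}, arXiv:2012.13886.

\bibitem{AAI} H. Amiri, S. M. Jafarian Amiri and I. M. Isaacs, \emph{Sums of element orders in finite groups}, Comm. Algebra \textbf{37} (2009), 2978--2980.

\bibitem{Am} M. Amiri, \emph{On a bijection between a finite group and cyclic group}, J. Pure Appl. Algebra \textbf{228} (2024), 107632; arXiv:2002.11455.

\bibitem{Eb} S. Eberhard, \emph{Commuting probabilities of finite groups}, Bull. London Math. Soc. \textbf{47} (2015), 796--808.

\bibitem{He} W. Herfort, \emph{Compact torsion groups and finite exponent}, Arch. Math. \textbf{33} (1979), 404--410.

\bibitem{HLM} M. Herzog, P. Longobardi and M. Maj, \emph{Another criterion for solvability of finite groups}, J. Algebra \textbf{597} (2022), 1--23.

\bibitem{HR} E. Hewitt and K. A. Ross, \emph{Abstract harmonic analysis}, Vol. II, Springer, 1970.

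\bibitem{Ja} A. Jaikin-Zapirain, \emph{On the number of conjugacy classes of finite nilpotent groups}, Adv. Math. \textbf{227} (2011), 1129--1143.

\bibitem{Kh} E. I. Khukhro and V. D. Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{KMZ} E. I. Khukhro, A. Moret\'o and M. Zarrin, \emph{The average element order and the number of conjugacy classes of finite groups}, J. Algebra \textbf{569} (2021), 1--11.

\bibitem{KO} S. Kionke, N. Otmen, T. Toti, M. Vannacci and T. Weigel, \emph{On probabilistic identities and coset identities in pro-$p$ groups}, arXiv:2507.19086.

\bibitem{La} T. J. Laffey, \emph{The number of solutions of $x^4=1$ in finite groups}, Proc. Roy. Irish Acad. Sect. A \textbf{79} (1979), 29--36.

\bibitem{LT} M.-S. Lazorec and M. T\u{a}rn\u{a}uceanu, \emph{On the average order of a finite group}, J. Pure Appl. Algebra \textbf{227} (2023), 107276.

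\bibitem{LP} L. L\'evai and L. Pyber, \emph{Profinite groups with many commuting pairs or involutions}, Arch. Math. \textbf{75} (2000), 1--7.

\bibitem{MP} J. Malestein and A. Putman, \emph{Simple closed curves, finite covers of surfaces, and power subgroups of $\mathrm{Out}(F_n)$}, Duke Math. J. \textbf{168} (2019), 2701--2726.

\bibitem{MM} A. Mann and C. Mart\'inez, \emph{The exponent of finite groups}, Arch. Math. \textbf{67} (1996), 8--10.

\bibitem{Ne} P. M. Neumann, \emph{Two combinatorial problems in group theory}, Bull. London Math. Soc. \textbf{21} (1989), 456--458.

\bibitem{Wa} G. E. Wall, \emph{Secretive prime-power groups of large rank}, Bull. Austral. Math. Soc. \textbf{12} (1975), 363--369.

\bibitem{Wi} J. S. Wilson, \emph{On the structure of compact torsion groups}, Monatsh. Math. \textbf{96} (1983), 57--66.

\bibitem{Ze} E. I. Zelmanov, \emph{On periodic compact groups}, Israel J. Math. \textbf{77} (1992), 83--95.

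\end{thebibliography}

\end{document}
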